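\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\ba}{\bar\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\gl}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\sq}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}

\begin{document}

\title[Higher commutators in Taylor varieties]{Characterizing higher commutators\\ in Taylor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kearnes, Szendrei and Willard proved Kiss's characterization of
``$[\alpha,\beta]=0$'' for varieties with a difference term. We prove a
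characterization of this kind for the symmetric commutator of every arity
in every Taylor variety, and show that no other variety admits one. We
also prove that in a Taylor variety the symmetric commutator equals the
hypercommutator on all tuples of congruences. With a difference term, both
equal the term condition commutator, and a single higher Kiss term
suffices. The binary case gives the short proof that Kearnes, Szendrei and
Willard asked for.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{kiss}, Emil Kiss showed that in a congruence modular variety the
relation ``$[\alpha,\beta]=0$'' can be read off from the behavior of one
term on one relation. The relation is the algebra $R(\alpha,\beta)$ of all
matrices
\[
\sq acbd
\]
with columns in $\alpha$ and rows in $\beta$. The term is a \emph{Kiss
term}, that is, a term $q(x,y,z,w)$ for which the following hold throughout
the variety:
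\begin{enumerate}
\item[(I)] $q(x,x,y,y)\approx y$ and $q(x,y,x,y)\approx x$;
\item[(II)] $q(a,b,c,d)\equiv q(a,b,c',d)\pmod{[\alpha,\beta]}$ if both
argument lists come from matrices in $R(\alpha,\beta)$.
\end{enumerate}
By results of Kiss and of Paolo Lipparini \cite{lip}, a variety has a Kiss
term exactly when it has a \emph{difference term}. This is a term $p$ such
that $p(x,x,y)\approx y$, and $p(a,b,b)\equiv a\pmod{[\theta,\theta]}$ for
every congruence $\theta$ containing $(a,b)$.

Keith Kearnes, \'Agnes Szendrei and Ross Willard \cite{ksw} proved Kiss's
characterization in all such varieties: $[\alpha,\beta]=0$ if and only if
$q\colon R(\alpha,\beta)\to\m A$ is a homomorphism that is independent of
its third variable. Their argument works through a Maltsev condition, and
they closed their paper by asking for a short, direct proof.

One may try to extend this theorem in two directions. The first is to
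weaken the hypothesis. A variety with a difference term is a \emph{Taylor
variety}: it has an idempotent term $t(x_1,\dots,x_m)$ that satisfies, for
each $i\le m$, an identity
\begin{equation}\label{eq:taylor}
t(x_{r_1},\dots,x_{r_m})\approx t(x_{s_1},\dots,x_{s_m})
\end{equation}
in the two variables $x_0,x_1$, where $r,s\in\{0,1\}^m$ depend on $i$ and
$r_i=0$, $s_i=1$. In a Taylor variety the commutator need not be
commutative, but Kearnes and Szendrei \cite{ks} showed that the symmetric
commutator equals the linear commutator.

The second direction is to raise the arity. For congruences
$\ba=(\alpha_1,\dots,\alpha_n)$ there are three commutators
\[
[\ba]\le[\ba]_s\le[\ba]_H .
\]
They are Bulatov's term condition commutator \cite{bul}, its symmetric
version, and Andrew Moorhead's hypercommutator \cite{moor}. The last is
defined from a relation $\Delta(\ba)$ whose members are $n$-dimensional
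cubes with vertices labeled by elements of $A$. (Section~\ref{sec:summary}
has the definitions.) Moorhead proved that the three commutators agree in
Taylor varieties when $\alpha_1=\dots=\alpha_n$ \cite{moor}. He also proved
that they agree on all tuples in congruence modular varieties, and for
those varieties he constructed higher Kiss terms \cite{moorKiss},
extending work of Jakub Opr\v sal on Maltsev varieties \cite{opr}.

This paper makes both extensions at once. Let $R(\ba)$ be the algebra of
$n$-cubes each of whose facets belongs to the $\Delta$-relation of the
corresponding $n-1$ congruences. For $n=2$ this is $R(\alpha,\beta)$. One
vertex of the cube is called the \emph{top}; for $n=2$ it is the position
of $c$. A set of cubes is \emph{functional} if the top entry of each member
is determined by its other entries.

\begin{thm}\label{thm:taylor}
Let $\V$ be a variety with an $m$-ary Taylor term, and let $n\ge2$. There
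is a set $\K_n$ of at most $m^{n-1}$ pairs of idempotent $2^n$-ary terms
such that the following hold for all $\m A\in\V$ and
$\ba\in\Con(\m A)^n$.
\begin{enumerate}
\item $[\ba]_s=[\ba]_H$.
\item A cube $\gamma\in R(\ba)$ belongs to $\Delta(\ba)$ iff
$u(\gamma)\equiv v(\gamma)\pmod{[\ba]_s}$ for all $(u,v)\in\K_n$.
\item $[\ba]_s=0$ iff the set
\[
E(\ba)=\{\gamma\in R(\ba): u(\gamma)=v(\gamma)\text{ for all }(u,v)\in\K_n\}
\]
is a functional subalgebra of $R(\ba)$.
\end{enumerate}
\end{thm}

Item (2), applied to faces, describes $R(\ba)$ by terms and commutators of
lower arity. Item (1) for $n=2$ follows from \cite{ks}, but Items (2) and
(3) go beyond \cite{ksw} already in that case. For example, if $\V$ has a
commutative idempotent term $x\cdot y$, then our $\K_2$ amounts to the
single equation $a\cdot d=b\cdot c$. So $[\alpha,\beta]=[\beta,\alpha]=0$
iff the matrices in $R(\alpha,\beta)$ satisfying this equation form a
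subalgebra in which $a,b,d$ determine $c$.

With a difference term we recover the exact form of Kiss's theorem, for
the ordinary higher commutator.

\begin{thm}\label{thm:diff}
Let $\V$ be a variety with a difference term, and let $q$ be any Kiss term
for $\V$. There are $2^n$-ary terms $q_n$ $(n\ge2)$, with $q_2=q$, such
that the following hold for all $\m A\in\V$ and $\ba\in\Con(\m A)^n$.
\begin{enumerate}
\item $[\ba]=[\ba]_s=[\ba]_H$.
\item If $\gamma\in R(\ba)$, then replacing the top entry of $\gamma$ by
$q_n(\gamma)$ yields a member of $\Delta(\ba)$. The cube $\gamma$ itself is
in $\Delta(\ba)$ iff its top entry is congruent to $q_n(\gamma)$ modulo
$[\ba]$.
\item $[\ba]=0$ iff $q_n\colon R(\ba)\to\m A$ is a homomorphism that is
independent of its top variable on $R(\ba)$.
\end{enumerate}
\end{thm}

The hypothesis on $\V$ cannot be weakened in either theorem, even for
$n=2$. Call a matrix \emph{flat} if its two rows are equal or its two
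columns are equal. The identities (I) say that the equation $q(a,b,c,d)=c$
holds on flat matrices, and the equations of $\K_2$ hold there as well.

\begin{thm}\label{thm:converse}
Let $\V$ be a variety, and let $\K$ be any set of equations in four
variables that hold on all flat matrices over members of $\V$. Write
$E(\alpha,\beta)$ for the solution set of $\K$ in $R(\alpha,\beta)$.
\begin{enumerate}
\item If $E(\theta,\theta)$ is functional whenever $[\theta,\theta]=0$,
then $\V$ is a Taylor variety.
\item If $E(\alpha,\beta)$ is a functional subalgebra whenever
$[\alpha,\beta]=0$, then $\V$ has a difference term.
\end{enumerate}
\end{thm}

The short proof of the theorem of \cite{ksw} is in Section~\ref{sec:two}.
Section~\ref{sec:refine} gives further consequences, among them the
symmetry of the higher commutator in varieties with a difference term.

\section{High-level summary of the proofs}\label{sec:summary}

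Let $I$ be a finite set of \emph{directions}, usually
$[n]=\{1,\dots,n\}$. An \emph{$I$-cube} (or $n$-cube) over $A$ is a
function $\gamma\colon\{0,1\}^I\to A$. Its \emph{top entry}
$\gamma_\one$ is its value at $(1,\dots,1)$, and $\gamma[d]$ is the cube
obtained by changing the top entry to $d$. The constant cube with value $a$
is $\hat a$.

Fixing the coordinates outside $J\subseteq I$ gives a \emph{$J$-face} of
$\gamma$. A \emph{facet} is an $(I\setminus\{i\})$-face, and
$\gl FGi$ denotes the cube whose facets $x_i=0$ and $x_i=1$ are $F$ and
$G$. A \emph{$k$-edge} is a $\{k\}$-face, viewed as an ordered pair. The
\emph{top} $k$-edge is the one that contains the top vertex. A pair is
\emph{trivial} if its entries are equal.

We display a $2$-cube, or \emph{square}, as
\[
\rho=\sq{\rho_{10}}{\rho_{11}}{\rho_{00}}{\rho_{01}}=\sq acbd ,
\]
so its $1$-edges are columns and its $2$-edges are rows. A $2^n$-ary term
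whose variables are indexed by the vertices can be evaluated at an
$n$-cube. In particular, $q(\rho)=q(a,b,c,d)$.

\begin{df}[cf.\ \cite{moor}]
An \emph{$I$-tolerance} of $\m A$ is a subalgebra $T$ of the algebra of
$I$-cubes that contains the constant cubes and satisfies, for all $i\in I$,
\[
\gl FGi\in T\ \Longrightarrow\ \gl GFi,\ \gl FFi\in T.
\]
It is an \emph{$I$-congruence} if it is also closed under \emph{gluing}:
\[
\gl FGi,\ \gl GHi\in T\ \Longrightarrow\ \gl FHi\in T.
\]
\end{df}

Let $T_J$ be the set of $J$-faces of members of $T$. A $J$-cube is in $T_J$
iff it is in $T$ when regarded as an $I$-cube independent of the
coordinates outside $J$. Hence $T_J$ is a $J$-tolerance, and it is a
$J$-congruence if $T$ is an $I$-congruence. For an $I$-congruence $D$, put
\begin{align*}
\ker D&=\{(a,b)\in A^2:\hat a[b]\in D\},\\
R(D)&=\{\gamma:\text{for each $i$, both $(I\setminus\{i\})$-faces of
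$\gamma$ are in }D_{I\setminus\{i\}}\}.
\end{align*}
Then $R(D)$ is a subalgebra containing $D$.

Given congruences $\ba=(\alpha_i)_{i\in I}$, let $G(\ba)$ be the set of
cubes $\gl{\hat a}{\hat b}i$ with $i\in I$ and $(a,b)\in\alpha_i$. The
subalgebra $M(\ba)$ generated by $G(\ba)$ is an $I$-tolerance. The least
$I$-congruence containing it is $\Delta(\ba)$. We have
\[
\Delta(\ba)_J=\Delta(\ba|_J).
\]
Indeed, the left side is a $J$-congruence containing $G(\ba|_J)$, and the
cubes all of whose $J$-faces lie in the right side form an $I$-congruence
containing $G(\ba)$. Thus $R(\ba)=R(\Delta(\ba))$.

\begin{df}
A set $T$ of cubes is \emph{$(\delta,k)$-central} if the top $k$-edge of
$\gamma\in T$ lies in $\delta$ whenever all other $k$-edges of $\gamma$ do.
For $\ba=(\alpha_1,\dots,\alpha_n)$,
\begin{itemize}
\item $[\ba]$ is the least congruence $\delta$ for which $M(\ba)$ is
$(\delta,n)$-central;
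\item $[\ba]_s$ is the least one for which $M(\ba)$ is
$(\delta,k)$-central for every $k$;
\item $[\ba]_H$ is the least one for which $\Delta(\ba)$ is
$(\delta,n)$-central.
\end{itemize}
A \emph{$k$-fork} is a cube whose $k$-edges are all trivial, except
possibly the top one. That edge is called its \emph{pivot}.
\end{df}

So $[\ba]_s=0$ iff every fork in $M(\ba)$, in every direction, has trivial
pivot. A $k$-fork has the form $\gl F{F[d]}k$, and a tolerance containing
it also contains $\gl FFk$. Therefore
\begin{equation}\label{eq:functional}
\text{if $M(\ba)$ is functional, then $[\ba]_s=0$.}
\end{equation}

Theorems~\ref{thm:taylor} and~\ref{thm:diff} rest on four lemmas. The first
belongs to Moorhead's general theory \cite{moor}.

\begin{lm}\label{lm:ker}
Let $D$ be an $I$-congruence of any algebra, where $I\ne\varnothing$.
\begin{enumerate}
\item If $\gamma\in D$, then $\gamma[d]\in D$ iff
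$(\gamma_\one,d)\in\ker D$.
\item $\ker D$ is a congruence, and $\ker D\le\ker D_J$ for
$\varnothing\ne J\subseteq I$.
\item For each $k\in I$, $\ker D$ is the least congruence $\delta$ for
which $D$ is $(\delta,k)$-central.
\end{enumerate}
In particular,
$[\ba]\le[\ba]_s\le[\ba]_H=\ker\Delta(\ba)\le\bigcap_i\alpha_i$.
\end{lm}

\begin{lm}\label{lm:equations}
Let $\V$ have an $m$-ary Taylor term, and let $n\ge1$. There is a set
$\K_n$ of at most $m^{n-1}$ pairs of idempotent terms such that, for every
$n$-congruence $D$ of a member of $\V$ and every $\gamma\in R(D)$,
\[
\gamma\in D\iff(u(\gamma),v(\gamma))\in\ker D\ \text{ for all }(u,v)\in\K_n .
\]
\end{lm}

\begin{lm}\label{lm:complete}
Let $\V$ have a Kiss term $q$. There are terms $q_n$ $(n\ge1)$, with
$q_2=q$, such that $\gamma[q_n(\gamma)]\in D$ for every $n$-congruence $D$
of a member of $\V$ and every $\gamma\in R(D)$.
\end{lm}

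\begin{lm}\label{lm:fork}
Let $\m A$ belong to a Taylor variety. If $\ker\Delta(\ba)\ne0$, then
$M(\ba)$ contains a fork, in some direction, with nontrivial pivot.
\end{lm}

Two ideas drive the proofs. The first is that, for a $2$-congruence $D$ of
an arbitrary algebra, the congruence $R(D)$ on the algebra of columns is
abelian over $D$. This yields Lemmas~\ref{lm:equations}
and~\ref{lm:complete} for $n=2$ (Section~\ref{sec:two}). Since they are
stated for all $D$, and not only for $\Delta(\ba)$, an induction lifts
them to every dimension (Section~\ref{sec:higher}).

The second idea is used for Lemma~\ref{lm:fork} (Section~\ref{sec:fork}).
We choose a nontrivial pair in $\ker\Delta(\ba)$ that is centralized by as
many of the $\alpha_i$ as possible. In the centralizing directions the
Taylor term lets us undo gluings. In each remaining direction, the failure
of centrality itself lets us enlarge a fork by one dimension.

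\section{Proof of Lemma~\ref{lm:ker}}

\begin{proof}[Proof of Lemma~\ref{lm:ker}]
(1) Write $\gamma=\gl FGi$. Since $\gamma$ and $\gl GFi$ are in $D$, gluing
shows that $\gamma[d]=\gl F{G[d]}i$ is in $D$ iff $\gl G{G[d]}i$ is. Thus
we may replace $\gamma$ by $\gl GGi\in D$. Doing this in every direction
replaces $\gamma$ by the constant cube with value $\gamma_\one$.

(2) The kernel is a reflexive subalgebra of $\m A^2$. If $(a,b)\in\ker D$,
then (1) applied to $\hat a[b]$ shows that $(a,c)\in\ker D$ iff
$(b,c)\in\ker D$. So $\ker D$ is an equivalence relation. The inclusion
holds because the $I$-cube $\hat a[b]$ has the $J$-cube $\hat a[b]$ as a
face.

(3) If $D$ is $(\delta,k)$-central, then the cubes $\hat a[b]$ show that
$\ker D\le\delta$. Conversely, suppose that all non-top $k$-edges of
$\gamma=\gl FGk\in D$ lie in $\ker D$. As $D$ is closed under reflections,
(1) applies at every vertex. Changing the non-top entries of $G$ one at a
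time gives $\gl F{F[\gamma_\one]}k\in D$. Since $\gl FFk\in D$, Item (1)
gives $(F_\one,\gamma_\one)\in\ker D$.
\end{proof}

\section{Proofs of Lemmas~\ref{lm:equations} and~\ref{lm:complete}:
dimension two}\label{sec:two}

In this section $D$ is a $2$-congruence of an algebra $\m A$. Put
$\alpha=D_{\{1\}}$, $\beta=D_{\{2\}}$ and $R=R(D)=R(\alpha,\beta)$. Then
$G(\alpha,\beta)$ is the set of flat matrices in $R$, and it is contained
in $D$. Hence $\Delta(\alpha,\beta)\subseteq D$ and
$[\alpha,\beta]\le\ker D$.

\begin{lm}\label{lm:central}
Let $f$ be a term and $\boldsymbol\rho$ a tuple of members of $R$. If
$\tau,\tau'\in G(\alpha,\beta)$ have all their entries in one
$(\alpha\vee\beta)$-class, then
\[
f(\boldsymbol\rho,\tau)\in D\iff f(\boldsymbol\rho,\tau')\in D.
\]
\end{lm}

\begin{proof}
Let $(c,c')\in\alpha$ and $\tau=\gl{\hat c}{\hat c'}1$. Write
$\boldsymbol\rho=\gl{\mathbf F}{\mathbf G}1$, so that $\mathbf F$ and
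$\mathbf G$ are tuples of rows. View $D$ as a congruence $\equiv$ on the
algebra of rows $\beta\le\m A^2$. Since $\hat c\equiv\hat c'$, the three
statements
\[
f(\mathbf F,\hat c)\equiv f(\mathbf G,\hat c),\qquad
f(\mathbf F,\hat c)\equiv f(\mathbf G,\hat c'),\qquad
f(\mathbf F,\hat c')\equiv f(\mathbf G,\hat c')
\]
are equivalent. They say that $D$ contains $f(\boldsymbol\rho,\hat c)$,
$f(\boldsymbol\rho,\tau)$ and $f(\boldsymbol\rho,\hat c')$, respectively.
The same argument with columns applies when $(c,c')\in\beta$. So a flat
argument may be replaced by a constant one, and a constant may be moved
along any chain of $\alpha$-pairs and $\beta$-pairs.
\end{proof}

\begin{cor}\label{cor:abelian}
View $D\le R$ as congruences on the algebra of columns $\alpha\le\m A^2$.
Then $[R,R]\le D$.
\end{cor}

\begin{proof}
Let $\mathbf U\mathrel R\mathbf U'$ and $\mathbf V\mathrel R\mathbf V'$ be
tuples of columns. The statement
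$f(\mathbf U,\mathbf V)\mathrel D f(\mathbf U,\mathbf V')$ says that
$f(\gl{\mathbf U}{\mathbf U}2,\gl{\mathbf V}{\mathbf V'}2)\in D$. By
Lemma~\ref{lm:central} we may replace the flat arguments $\gl{U_j}{U_j}2$
by $\gl{U'_j}{U'_j}2$, one at a time. This is the term condition modulo
$D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:complete} for $n=2$]
Let $p$ be a difference term, and let $\rho\in R$ have columns $U=(a,b)$
and $V=(c,d)$, written top entry first. Let $\equiv$ denote $D$ as a
congruence on columns. By Corollary~\ref{cor:abelian}, the column
$W=p(U,V,V)$ satisfies $W\equiv U$. Also $\hat b\equiv\hat d$, so
$V=p(\hat b,\hat b,V)\equiv p(\hat b,\hat d,V)$. Therefore
\begin{equation}\label{eq:lip}
U\equiv p(U,V,V)\equiv p\bigl(W,p(\hat b,\hat d,V),V\bigr)=(e,d),
\end{equation}
where $e=p(p(a,c,c),p(b,d,c),c)$. So the square $\pi=\rho[e]$ is in $D$.
Here $e$ is the value of Lipparini's Kiss term \cite{lip}, and
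\eqref{eq:lip} is in substance the gluing in \cite[Lemma~4.1]{ksw}.

Now let $q$ be any Kiss term. For each vertex $y\in\{0,1\}^2$, the square
$x\mapsto\pi(x\wedge y)$ is in $D$. Apply $q$ to these four squares. The
entry of the result at the vertex $x$ is the value of $q$ at the square
$y\mapsto\pi(x\wedge y)$. If $x$ is not the top vertex, that square is
flat, and (I) shows that the value is $\pi(x)$. Hence the result is
$\pi[q(\pi)]=\rho[q(\pi)]\in D$. By (II),
$(q(\pi),q(\rho))\in[\alpha,\beta]\le\ker D$, so $\rho[q(\rho)]\in D$ by
Lemma~\ref{lm:ker}.
\end{proof}

\begin{rem}
If $[\alpha,\beta]=0$, then $\Delta(\alpha,\beta)$ is functional by the
short argument of \cite[Lemma~2.4]{ksw}. So $q(\rho)$ is the unique $e$
with $\rho[e]\in\Delta(\alpha,\beta)$, and $q$ is a homomorphism on
$R(\alpha,\beta)$ because $\Delta(\alpha,\beta)$ is a subalgebra. Thus
Lemma~\ref{lm:central}, Corollary~\ref{cor:abelian} and \eqref{eq:lip}
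replace Sections 4 and 5 of \cite{ksw}, and answer the problem posed there.
\end{rem}

We turn to a Taylor term $t$. Fix $i\le m$, and let $r,s$ be as in
\eqref{eq:taylor}. For any square $\rho$, define
\[
\sigma_i(\rho)=
\sq{t(\rho_{s_10},\dots,\rho_{10},\dots,\rho_{s_m0})}
   {t(\rho_{s_10},\dots,\rho_{11},\dots,\rho_{s_m0})}
   {t(\rho_{r_10},\dots,\rho_{00},\dots,\rho_{r_m0})}
   {t(\rho_{r_10},\dots,\rho_{01},\dots,\rho_{r_m0})},
\]
where the displayed middle argument is the $i$th. Let $u_i(\rho)$ and
$v_i(\rho)$ be the lower and upper entries of the right column. These
operations are variants of the rotations of \cite{moor}. They have the
following properties.
\begin{enumerate}
\item[(S1)] $\sigma_i(\rho)=t(\rho^1,\dots,\rho^m)$, where $\rho^i=\rho$.
For $j\ne i$, the square $\rho^j$ is flat. It arises from $\rho$ by
duplicating the left column and then possibly swapping or duplicating rows,
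in a way that does not depend on $\rho$.
\item[(S2)] The left column of $\sigma_i(\rho)$ is trivial, by
\eqref{eq:taylor}. If both columns of $\rho$ are trivial, then so are both
columns of $\sigma_i(\rho)$.
\item[(S3)] The entry $\rho_{11}$ occurs just once in $\sigma_i(\rho)$,
namely as the $i$th argument of the top entry.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lm:equations} for $n=2$]
Take $\K_2=\{(u_i,v_i):i\le m\}$, and let $\rho\in R$. By (S1) and (S2),
$\sigma_i(\rho)$ is a member of $R$ with trivial left column. Changing its
top entry to $u_i(\rho)$ makes it a member of $G(\alpha,\beta)$. By
Lemma~\ref{lm:ker}, then,
\[
\sigma_i(\rho)\in D\iff(u_i(\rho),v_i(\rho))\in\ker D .
\]
If $\rho\in D$, then all $\sigma_i(\rho)$ are in $D$ by (S1).

Conversely, suppose that all $\sigma_i(\rho)$ are in $D$. We subdivide
$\rho$ by a grid of the kind used in \cite{moorCx}. For $0\le k,l\le m$
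let $g(k,l)=t(z_1,\dots,z_m)$, where $z_j=\rho_{xy}$ with $x=1$ iff
$j\le k$, and $y=1$ iff $j\le l$. By idempotence, the four corners of the
grid form $\rho$.

For $1\le k,l\le m$, consider the cell $(x,y)\mapsto g(k-1+x,l-1+y)$. If
$k\ne l$, it is $t$ applied to members of $G(\alpha,\beta)$, so it is in
$D$. If $k=l=i$, it is $t$ applied to $\rho$ in position $i$ and to
constant squares elsewhere, the constants being entries of $\rho$. By (S1)
and Lemma~\ref{lm:central}, this cell is in $D$ because $\sigma_i(\rho)$
is. Gluing all the cells gives $\rho\in D$.
\end{proof}

\section{Proofs of Lemmas~\ref{lm:equations} and~\ref{lm:complete}:
higher dimensions}\label{sec:higher}

Let $D$ be an $n$-congruence of $\m A$, where $n\ge2$. By fixing the last
two coordinates, we can regard an $n$-cube $\gamma$ as a square
$\gamma_\square=(\gamma_{xy})$ whose entries are $(n-2)$-cubes. Then $D$
becomes a $2$-congruence $D_\square$ of the algebra $\m B=D_{[n-2]}$, which
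lies in the variety generated by $\m A$. If $\gamma\in R(D)$, then
$\gamma_\square\in R(D_\square)$. Define
\[
D'=\bigl\{\gl FG{n-1}:(F,G)\in\ker D_\square\bigr\}
=\Bigl\{\gl FG{n-1}:\sq FGFF\in D_\square\Bigr\}.
\]

\begin{lm}\label{lm:contract}
$D'$ is an $(n-1)$-congruence of $\m A$, and $\ker D'=\ker D$. Moreover,
$(D')_{[n-2]}=B$, and
$(D')_{[n-1]\setminus\{j\}}=(D_{[n]\setminus\{j\}})'$ for $j\le n-2$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:ker}, $\ker D_\square$ is a congruence of $\m B$. So $D'$
is a subalgebra containing the constants, it has the required closure
properties in direction $n-1$, and $(D')_{[n-2]}=B$. Reflection,
duplication of a facet, and gluing in a direction $j\le n-2$ all commute
with the map
\[
\gl FG{n-1}\mapsto\sq FGFF .
\]
This gives the remaining closure properties and the last equality. The map
sends $\hat a[b]$ to $\hat a[b]$, so the kernels agree.
\end{proof}

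This also gives Moorhead's inequality for nested hypercommutators.

\begin{cor}[\cite{moor}]\label{cor:nested}
In any algebra, for $1\le k\le n-2$,
\[
[\alpha_1,\dots,\alpha_k,[\alpha_{k+1},\dots,\alpha_n]_H]_H
\le[\alpha_1,\dots,\alpha_n]_H .
\]
\end{cor}

\begin{proof}
Starting from $\Delta(\ba)$, apply $D\mapsto D'$ a total of $n-k-1$ times.
The result is a $(k+1)$-congruence with kernel $[\ba]_H$. It contains
$\gl FG{k+1}$ iff $\Delta(\ba)$ contains the cube whose $[k]$-faces are all
$F$, except that the one through the top vertex is $G$. Hence it contains
$G(\alpha_1,\dots,\alpha_k,[\alpha_{k+1},\dots,\alpha_n]_H)$, and therefore
the $\Delta$-relation of these congruences.
\end{proof}

Call a pair $(u,v)$ of $4$-ary terms \emph{sound} if
$(u(\rho),v(\rho))\in\ker C$ whenever $C$ is a $2$-congruence of a member
of $\V$ and $\rho\in C$. By Section~\ref{sec:two} and Lemma~\ref{lm:ker},
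each pair $(u_i,v_i)$ is sound, and so is the pair consisting of a Kiss
term and the top variable. For an $n$-cube $\gamma$, define the
$(n-1)$-cube
\[
\partial_{uv}\gamma=\gl{u(\gamma_\square)}{v(\gamma_\square)}{n-1}.
\]

\begin{lm}\label{lm:partial}
If $(u,v)$ is sound and $\gamma\in R(D)$, then
$\partial_{uv}\gamma\in R(D')$.
\end{lm}

\begin{proof}
The facets $u(\gamma_\square)$ and $v(\gamma_\square)$ lie in $B$, because
the entries of $\gamma_\square$ do. A facet of $\partial_{uv}\gamma$ that
omits a direction $j\le n-2$ has the form $\partial_{uv}\varphi$, where
$\varphi\in D_{[n]\setminus\{j\}}$ is a facet of $\gamma$. By soundness it
lies in $(D_{[n]\setminus\{j\}})'=(D')_{[n-1]\setminus\{j\}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:equations}]
For $n=1$ we have $D=\ker D$, and we take $\K_1=\{(x_0,x_1)\}$. For
$n\ge2$, write $\partial_i=\partial_{u_iv_i}$ and put
\[
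\K_n=\{(u\circ\partial_i,\,v\circ\partial_i):(u,v)\in\K_{n-1},\ i\le m\}.
\]
Let $\gamma\in R(D)$. By the two-dimensional case, applied to $D_\square$,
we have $\gamma\in D$ iff $\partial_i\gamma\in D'$ for all $i$. By
Lemma~\ref{lm:partial}, the inductive hypothesis applies to
$\partial_i\gamma$ and $D'$. Since $\ker D'=\ker D$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:complete}]
We use a recursion of the kind introduced in \cite{moorKiss}. Put
$q_1(x_0,x_1)=x_0$, which settles the case $n=1$. For $n\ge2$, put
\[
q_n(\gamma)=q_{n-1}(\partial\gamma),\qquad\text{where }\
\partial\gamma=\gl{q(\gamma_\square)}{\gamma_{11}}{n-1}.
\]
Then $q_2=q$. Let $\gamma\in R(D)$, $Q=q(\gamma_\square)$ and
$e=q_n(\gamma)$. The two-dimensional case gives
$\gamma_\square[Q]\in D_\square$. Lemma~\ref{lm:partial} and the inductive
hypothesis give $(\partial\gamma)[e]\in D'$, that is,
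$(Q,\gamma_{11}[e])\in\ker D_\square$. By Lemma~\ref{lm:ker} we may replace
$Q$ by $\gamma_{11}[e]$ in $\gamma_\square[Q]$. This says that
$\gamma[e]\in D$.
\end{proof}

\section{Proof of Lemma~\ref{lm:fork}}\label{sec:fork}

Throughout this section $\m A$ has a Taylor term $t$.

\begin{df}
Let $\beta\in\Con(\m A)$. A pair $(b,d)$ is \emph{$\beta$-stable} if
\[
f(b,\mathbf c)=f(d,\mathbf c)\ \Longrightarrow\
f(b,\mathbf c')=f(d,\mathbf c')
\]
for every polynomial $f$ and all tuples
$\mathbf c\mathrel\beta\mathbf c'$.
\end{df}

The image of a $\beta$-stable pair under a unary polynomial is
$\beta$-stable. A pair that is stable for several congruences is stable for
their join.

For a set $P$ of pairs, say that a set $T$ of cubes \emph{detects} $P$ if
it contains cubes $\gamma$ and $\gamma[d]$ such that $(\gamma_\one,d)$ is a
nontrivial pair in $P$.

\begin{lm}\label{lm:detect}
Let $T$ be an $I$-tolerance, and let $\beta$ be a congruence such that the
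entries of each cube in $T$ lie in a single $\beta$-class. Let $P$ be a set
of $\beta$-stable pairs that is closed under unary polynomials. If $T$
detects $P$, then for every $k\in I$ it contains a $k$-fork whose pivot is
a nontrivial pair in $P$.
\end{lm}

\begin{proof}
We begin with a cancellation property.
\begin{quote}
$(\dagger)$ For each nontrivial $(b,d)\in P\cap\beta$ there is an $i\le m$
such that $g(b)\ne g(d)$ for every polynomial
\[
g(x)=t(c_1,\dots,c_{i-1},x,c_{i+1},\dots,c_m)
\]
whose parameters $c_j$ lie in $b/\beta$.
\end{quote}
To see this, pass from $t(b,\dots,b)=b$ to $t(d,\dots,d)=d$ by changing one
argument at a time. The value changes at some step $i$. By stability, it
then changes for every choice of the other arguments in $b/\beta$. Note
that $(g(b),g(d))$ is again in $P\cap\beta$.

For $l\ne k$, let $\sigma_i^{l}$ be the operation on $I$-cubes that applies
$\sigma_i$ to every $\{k,l\}$-face, with the $k$-edges as columns. By (S1),
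it maps $T$ into $T$.

Let $\gamma,\gamma[d]\in T$ witness that $T$ detects $P$, and let $l\ne k$.
Choose $i$ for the pair $(\gamma_\one,d)$ by $(\dagger)$. By (S3), the
cubes $\sigma_i^l(\gamma)$ and $\sigma_i^l(\gamma[d])$ differ only at the
top. Their top entries are $g(\gamma_\one)$ and $g(d)$, for a polynomial
$g$ as in $(\dagger)$. So these two cubes again witness that $T$ detects
$P$. By (S2), their $k$-edges with $x_l=0$ are trivial. Also by (S2), if
all $k$-edges with $x_{l'}=0$ were trivial before this step, for some
$l'\notin\{k,l\}$, then they remain trivial.

Carry out this step once for each $l\ne k$. We obtain two $k$-forks in $T$
with pivots $(w,b)$ and $(w,d)$, for some $w$ and some nontrivial pair
$(b,d)\in P\cap\beta$.

Let $\Pi$ be the set of pivots of $k$-forks in $T$. It is a reflexive,
symmetric subalgebra of $\m A^2$, so it contains $\{w,b\}^2$ as well as
$(w,d)$. Choose $i$ for $(b,d)$ by $(\dagger)$, and let $r,s$ be as in the
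$i$th identity \eqref{eq:taylor}. Put $x_0=w$, $x_1=b$ and
\[
g(x)=t(x_{s_1},\dots,x_{s_{i-1}},x,x_{s_{i+1}},\dots,x_{s_m}).
\]
Then $g(b)=t(x_{r_1},\dots,x_{r_m})$, and $x_{r_i}=w$. Hence
\[
(g(b),g(d))=t\bigl((x_{r_1},x_{s_1}),\dots,(w,d),\dots,
(x_{r_m},x_{s_m})\bigr)\in\Pi .
\]
This pair lies in $P$, and it is nontrivial by $(\dagger)$.
\end{proof}

\begin{lm}\label{lm:stable}
Let $\ba=(\alpha_i)_{i\in I}$. Let $P$ be a set of pairs that is closed
under unary polynomials and whose members are $\alpha_i$-stable for all
$i\in I$. If $P$ contains a nontrivial pair from $\ker\Delta(\ba)$, then
for every $k\in I$ there is a $k$-fork in $M(\ba)$ whose pivot is a
nontrivial pair in $P$.
\end{lm}

\begin{proof}
For an $I$-tolerance $T$ and $l\in I$, put
\[
T\circ_lT=\{\gl FHl:\gl FGl,\gl GHl\in T\text{ for some }G\}.
\]
This is an $I$-tolerance containing $T$. Let $T_0=M(\ba)$ and
$T_{j+1}=T_j\circ_{l_j}T_j$, where every direction occurs infinitely often
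among the $l_j$. Then $\Delta(\ba)=\bigcup_jT_j$. Lemma~\ref{lm:detect}
applies to every $T_j$, with $\beta=\bigvee_i\alpha_i$.

By hypothesis $\Delta(\ba)$ detects $P$, so some $T_j$ does. Suppose that
$T_{j+1}$ detects $P$, and put $l=l_j$. By Lemma~\ref{lm:detect}, $T_{j+1}$
contains an $l$-fork $\gl F{F[d]}l$ with $(F_\one,d)$ a nontrivial pair in
$P$. So there is a $G$ such that $\gl GFl$ and $\gl G{F[d]}l$ are both in
$T_j$. These two cubes show that $T_j$ detects $P$. By descent, $M(\ba)$
detects $P$, and Lemma~\ref{lm:detect} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:fork}]
Among the nontrivial pairs in $\ker\Delta(\ba)$, choose $(b,d)$ so that
\[
J=\{j\in[n]:(b,d)\text{ is $\alpha_j$-stable}\}
\]
is maximal under inclusion. Let $P$ be the set of images of $(b,d)$ under
unary polynomials. Then $P\subseteq\ker\Delta(\ba)$, and every pair in $P$
is $\alpha_j$-stable for all $j\in J$. By maximality,
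\begin{equation}\label{eq:unstable}
\text{if $l\notin J$, then no nontrivial pair in $P$ is $\alpha_l$-stable.}
\end{equation}

We claim that there are $K\supseteq J$ and $k\in K$ such that $M(\ba|_K)$
contains a $k$-fork whose pivot is a nontrivial pair in $P$. If
$J\ne\varnothing$, take $K=J$ and any $k\in J$. Since
$\ker\Delta(\ba)\le\ker\Delta(\ba|_J)$, Lemma~\ref{lm:stable} provides the
fork. If $J=\varnothing$, take $K=\{k\}$ for any $k$. The pair
$(b,d)\in\alpha_k$ is then itself such a fork.

It remains to enlarge $K$. Let $\varphi\in M(\ba|_K)$ be a $k$-fork with
nontrivial pivot $(b',d')\in P$, and let $l\notin K$. By
\eqref{eq:unstable} there are a polynomial $f$ and tuples
$\mathbf c\mathrel{\alpha_l}\mathbf c'$ with
\[
f(b',\mathbf c)=f(d',\mathbf c),\qquad
f(b',\mathbf c')\ne f(d',\mathbf c').
\]
The cube $\gl{f(\varphi,\mathbf c)}{f(\varphi,\mathbf c')}l$ results from
applying $f$ to $\gl\varphi\varphi l$ and to generators in direction $l$.
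So it belongs to $M(\ba|_{K\cup\{l\}})$. It is a $k$-fork, and its pivot
$(f(b',\mathbf c'),f(d',\mathbf c'))$ is a nontrivial pair in $P$.
Repeating this step, we reach $K=[n]$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:taylor} and~\ref{thm:diff}}

We record two observations that serve both proofs.

\smallskip\noindent\emph{Quotients.}
Let $\delta\le\bigcap_i\alpha_i$. The quotient map sends $M(\ba)$ onto
$M(\ba/\delta)$, so $M(\ba)$ is $(\delta,k)$-central iff $M(\ba/\delta)$ is
$(0,k)$-central. The preimage of $\Delta(\ba/\delta)$ is an $n$-congruence
containing $G(\ba)$, so it contains $\Delta(\ba)$. Hence
$[\ba/\delta]_H=0$ implies $[\ba]_H\le\delta$.

\smallskip\noindent\emph{Generators.}
Each member of $G(\ba)$ lies in some
$\Delta(0,\dots,0,\alpha_i,0,\dots,0)$, and for $n\ge2$ this relation has
kernel $0$. So Lemmas~\ref{lm:ker}--\ref{lm:complete} show that, for
$\gamma\in G(\ba)$,
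\begin{equation}\label{eq:gens}
u(\gamma)=v(\gamma)\ \text{ for all }(u,v)\in\K_n,
\qquad\text{and}\qquad q_n(\gamma)=\gamma_\one ,
\end{equation}
whenever these terms are defined.

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
(1) Let $\delta=[\ba]_s$. Every fork in $M(\ba/\delta)$ has trivial pivot,
so $[\ba/\delta]_H=0$ by Lemma~\ref{lm:fork}. Thus $[\ba]_H\le[\ba]_s$. The
reverse inclusion is in Lemma~\ref{lm:ker}.

(2) Apply Lemma~\ref{lm:equations} to $D=\Delta(\ba)$, whose kernel is
$[\ba]_s$ by (1).

(3) If $[\ba]_s=0$, then $E(\ba)=\Delta(\ba)$ by (2). This is a subalgebra,
and it is functional by (1) and Lemma~\ref{lm:ker}. Conversely, if $E(\ba)$
is a functional subalgebra, then it contains $M(\ba)$ by \eqref{eq:gens}.
Hence $[\ba]_s=0$ by \eqref{eq:functional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
(1) After factoring by $[\ba]$, we may assume that $[\ba]=0$ and must show
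that $[\ba]_H=0$. Since $\V$ is a Taylor variety, Lemma~\ref{lm:fork}
reduces this to showing that every fork in $M(\ba)$ has trivial pivot.

Let $\gamma\in M(\ba)$ be a $k$-fork with pivot $(b,d)$, and let
$\nu=\Cg(b,d)$. Then $\gamma[b]\in M(\ba)$, so Lemma~\ref{lm:ker} gives
$\nu\le[\ba]_H\le\bigcap_i\alpha_i$. If $p$ is a difference term, then
\[
p(\gamma,\gamma[b],\hat b)=\hat b[p(d,b,b)]
\]
is an $n$-fork in $M(\ba)$. Since $[\ba]=0$, we get $p(d,b,b)=b$. On the
other hand, $p(d,b,b)\equiv d\pmod{[\nu,\nu]}$. It follows that
$\nu=[\nu,\nu]=[\nu,\nu]_H$. By Corollary~\ref{cor:nested} and induction on
the arity, the $n$-ary hypercommutator $[\nu,\dots,\nu]_H$ equals $\nu$.

The algebra $M(\nu,\dots,\nu)$ is contained in $M(\ba)$ and is invariant
under permutations of the directions. So its forks in every direction have
trivial pivots. Lemma~\ref{lm:fork} gives $[\nu,\dots,\nu]_H=0$. Hence
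$\nu=0$ and $b=d$.

(2) The first statement is Lemma~\ref{lm:complete} for $D=\Delta(\ba)$. The
second follows from it by Lemma~\ref{lm:ker}(1), since
$\ker\Delta(\ba)=[\ba]$.

(3) Suppose that $[\ba]=0$. Then $\Delta(\ba)$ is functional, so for
$\gamma\in R(\ba)$ the value $q_n(\gamma)$ is the unique $e$ with
$\gamma[e]\in\Delta(\ba)$. This description does not involve
$\gamma_\one$. If $f$ is a $j$-ary operation and
$\gamma^1,\dots,\gamma^j\in R(\ba)$, then applying $f$ to the cubes
$\gamma^i[q_n(\gamma^i)]$ gives
\[
f(\gamma^1,\dots,\gamma^j)\bigl[f(q_n(\gamma^1),\dots,q_n(\gamma^j))\bigr]
\in\Delta(\ba).
\]
By uniqueness, $q_n$ commutes with $f$ on $R(\ba)$.

Conversely, suppose that $q_n$ is a homomorphism on $R(\ba)$. By
\eqref{eq:gens} it agrees with the top projection on $G(\ba)$, and hence on
$M(\ba)$. If it is also independent of its top variable, then $M(\ba)$ is
functional. So $[\ba]=0$ by \eqref{eq:functional}.
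\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}

We use two published results.
\begin{itemize}
\item (Taylor \cite{taylor}.) If $\V$ has no Taylor term, then there is a
clone homomorphism $\xi$ from the clone of idempotent terms of $\V$ to the
clone of projections on a two-element set.
\item (Kearnes \cite{kea}.) If the binary commutator is commutative
throughout a Taylor variety, then the variety has a difference term.
\end{itemize}
The construction below is modeled on the construction of strongly abelian
congruences in non-Taylor varieties in \cite{kk}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(1) Suppose that $\V$ has no Taylor term. Let $\m F$ be the free algebra of
$\V$ on $x,y$, and let $\theta=\Cg(x,y)$. Two binary terms are
$\theta$-related iff they agree when $y=x$. So the class $C=x/\theta$
consists of the idempotent binary terms, and $\xi$ maps $C$ onto
$\{x,y\}$. Define
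\[
\delta=\{(a,b)\in\theta:\xi(g(a))=\xi(g(b))
\text{ for all unary polynomials $g$ with }g(a)\in C\}.
\]
This is a congruence, and $(x,y)\notin\delta$.

We first show that $\theta/\delta$ is abelian. Since $\theta=\Cg(x,y)$, it
suffices to prove, for every polynomial $f$ and all tuples
$\mathbf c\mathrel\theta\mathbf c'$, that
\begin{equation}\label{eq:tc}
f(x,\mathbf c)\mathrel\delta f(x,\mathbf c')\iff
f(y,\mathbf c)\mathrel\delta f(y,\mathbf c').
\end{equation}
These four elements are $\theta$-related. Let $g$ be a unary polynomial
that maps them into $C$. Writing all parameters as terms in $x,y$, we get
idempotent ternary terms
\[
U(z,x,y)=g(f(z,\mathbf c)),\qquad V(z,x,y)=g(f(z,\mathbf c')).
\]
They satisfy $U(z,x,x)\approx V(z,x,x)$, because
$\mathbf c\mathrel\theta\mathbf c'$. Thus either both of $\xi(U),\xi(V)$
are the first projection, or neither is. In both cases, the truth of
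$\xi(U(z,x,y))=\xi(V(z,x,y))$ is the same for $z=x$ and for $z=y$. This
proves \eqref{eq:tc}.

Next let $u\approx v$ be an equation in $\K$, and let $\rho$ be the square
$\hat x[y]$. Since $u(\hat x)=v(\hat x)$, we have
$u(\rho)\mathrel\theta v(\rho)$. Let $g(z)=h(z,x,y)$, with $h$ a term, be a
polynomial such that $g(u(\rho))\in C$. Then $h(u(\mathbf z),x,y)$ and
$h(v(\mathbf z),x,y)$ are idempotent $6$-ary terms. They agree whenever
$\mathbf z$ is a flat square, whatever the values of $x$ and $y$. Two
projections with this property are equal, so the two terms have the same
image under $\xi$. It follows that $u(\rho)\mathrel\delta v(\rho)$.

In $\m F/\delta$, therefore, $E(\theta/\delta,\theta/\delta)$ contains the
images of both $\hat x$ and $\hat x[y]$. It is not functional, contrary to
the hypothesis.

(2) By (1), $\V$ is a Taylor variety. If $[\alpha,\beta]=0$, then
$E(\alpha,\beta)$ is a functional subalgebra containing $G(\alpha,\beta)$,
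so $[\beta,\alpha]=0$ by \eqref{eq:functional}. Applying this in
$\m A/[\alpha,\beta]$ gives $[\beta,\alpha]\le[\alpha,\beta]$ for arbitrary
$\alpha,\beta$. So the commutator is commutative, and Kearnes's theorem
applies.
\end{proof}

\section{Refinements and extensions}\label{sec:refine}

Symmetry of the higher commutator, and the nesting inequality known as HC8,
were proved for Maltsev varieties by Aichinger and Mudrinski \cite{am}.
Both were later extended to congruence modular varieties; see
\cite{moorKiss} and the references there. A difference term is enough.

\begin{cor}
In a variety with a difference term, $[\alpha_1,\dots,\alpha_n]$ is
symmetric in its arguments, and
\[
[\alpha_1,\dots,\alpha_k,[\alpha_{k+1},\dots,\alpha_n]]
\le[\alpha_1,\dots,\alpha_n]\qquad(1\le k\le n-2).
\]
In any Taylor variety, the same inequality holds for $[\,\cdot\,]_s$.
\end{cor}

\begin{proof}
Combine Item (1) of Theorems~\ref{thm:taylor} and~\ref{thm:diff} with
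Corollary~\ref{cor:nested}.
\end{proof}

It is shown in \cite{ksw} that $\Delta(\alpha,\beta)=R(\alpha,\beta)$ in
congruence meet-semidistributive varieties. The next corollary extends this
to all arities. For disjoint congruences, it extends it to all Taylor
varieties.

\begin{cor}
\begin{enumerate}
\item In a congruence meet-semidistributive variety, $\Delta(\ba)$ consists
of all cubes whose $i$-edges lie in $\alpha_i$ for every $i$.
\item In a Taylor variety, $\alpha\cap\beta=0$ implies
$\Delta(\alpha,\beta)=R(\alpha,\beta)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $q(x,y,z,w)=z$ is a Kiss term \cite{ksw}, so $q_n$ is the top
projection for all $n\ge2$. Theorem~\ref{thm:diff}(2) gives
$\Delta(\ba)=R(\ba)$, and the claim follows by induction on $n$.

(2) For $\rho\in R(\alpha,\beta)$, the square $\sigma_i(\rho)$ is in
$R(\alpha,\beta)$ and has trivial left column. So its right column lies in
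$\alpha\cap\beta$, and $u_i(\rho)=v_i(\rho)$. Apply
Theorem~\ref{thm:taylor}(2).
\end{proof}

Ol\v s\'ak \cite{ols} proved that every Taylor variety has a $6$-ary Taylor
term, so $6^{n-1}$ equations always suffice in Theorem~\ref{thm:taylor}.
One equation suffices if there is a difference term or a commutative
idempotent binary term.

\medskip\noindent\textsc{Problem.}
For which Taylor varieties can $\K_2$ be chosen to consist of a single
equation?

\end{document}
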